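\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Benign Overfitting in Ridge(less) Regression\\ under General Covariate Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when ridge regression can fit label noise without harming its predictions, for an arbitrary distribution of covariates in a Hilbert space. The answer is geometric. Project out a subspace of dimension $k$, discard a set of inputs of probability $p$, and let $\rho$ be the mean squared cosine between what is left of two independent inputs. We show that the variance of minimum norm interpolation of $n$ samples is at least an absolute constant times the least possible value of $k/n+p+n\rho$. The bound needs no independence of coordinates, no moments and no concentration. It extends to every ridge penalty, and a corresponding upper bound holds for the clipped variance. Benign overfitting therefore requires this quantity to vanish. When the bulk of the spectrum of the kernel matrix lies on one scale, the condition is also sufficient, and every bounded target that ridge regression can learn is then learned while fitting the noise. We also show that the quantity is equivalent to the Gaussian variance formula, evaluated after a canonical reweighting of the covariates. For kernels on homogeneous spaces, this proves the spectral criterion for benign overfitting that has been derived from a Gaussian ansatz.
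\end{abstract}

\section{Introduction}

Many models used in machine learning fit their training labels exactly, noise included, and still predict well \cite{zhang}. Ridge regression and its ridgeless limit are the standard test case for this behaviour. Richards, Mourtada and Rosasco \cite{rmr} computed the limiting risk for Gaussian covariates under a general source condition, and found that interpolation can be the best ridge estimator at a finite signal-to-noise ratio. Their motivating question was which structure in the data distribution makes interpolation a good choice. They named non-Gaussian covariates as the next step.

For Gaussian covariates, the effect of label noise is governed by the spectrum of the covariance. Bartlett, Long, Lugosi and Tsigler \cite{bllt} showed, more generally for independent sub-Gaussian coordinates, that noise is harmless exactly when $o(n)$ leading eigenvalues are followed by a tail of effective rank much larger than $n$. This criterion is widely used to classify overfitting by kernel methods \cite{mallinar,zhou,medvedev}. Kernel features do not have independent coordinates, however, and these classifications rest on a Gaussian ansatz. Rigorous extensions impose concentration assumptions under which the Gaussian answer persists. In general it does not persist: the covariance alone does not decide whether overfitting is benign (Section~\ref{sec:examples}).

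In this work we give a criterion that applies to every distribution. For a subspace $W$, let $x^\perp$ be the component of $x$ orthogonal to $W$. The quantity that governs interpolation is
\[
\inf_{W,G}\Big\{\frac{\dim W}{n}+\P(x\notin G)+n\,\E\big[\cos^2(x^\perp,x'^\perp)\,;\,x,x'\in G\big]\Big\},
\]
where $x'$ is an independent copy of $x$ and $G$ is a set of inputs. It is small when the data consist of a low-dimensional part and nearly orthogonal residuals. This is the familiar mechanism for benign overfitting. Our main finding is that no other mechanism exists. The contributions are as follows.

\begin{itemize}[leftmargin=*]
\item \textbf{Variance bounds for every distribution.} The quantity above, or its version with a ridge penalty, bounds the variance from below up to an absolute constant. It also bounds the clipped variance from above when the penalty is comparable to the squared norm of the residuals. (Theorem~\ref{thm:main})
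\item \textbf{A criterion for benign overfitting.} Its vanishing is always necessary for benign overfitting. For kernel matrices whose bulk spectrum has a single scale, it is necessary and sufficient. (Theorem~\ref{thm:iff})
\item \textbf{The Gaussian formula survives reweighting.} The same quantity is equivalent to the one in the variance formula of \cite{rmr}, computed after each covariate is rescaled according to its leverage. (Theorem~\ref{thm:spectral})
\end{itemize}
For kernels, we deduce that polynomial eigenvalue decay rules out benign overfitting under a fourth moment condition, and that the spectral criterion is exact on homogeneous spaces.

Unlike \cite{rmr}, we work up to constants. Our upper bounds concern errors clipped at one, and estimators with vanishing training error. Section~\ref{sec:examples} shows that the criterion can hold while the exact interpolator fails.

Section~\ref{sec:related} reviews related work. Section~\ref{sec:setup} gives the setting and the theorems, Section~\ref{sec:kernels} applies them, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendix.

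\subsection{Related Literature}\label{sec:related}

\paragraph{High-Dimensional Asymptotics.}
Exact risk formulas were obtained in \cite{dw,hastie,rmr,wuxu} and made dimension-free in \cite{cm}. Misiakiewicz and Saeed \cite{ms} extended them to kernels whose leading eigenfunctions satisfy a concentration inequality for quadratic forms, and whose remaining kernel matrix is close to a multiple of the identity. Recent work treats power-law anisotropic inputs \cite{rizzi} and proves local laws for dependent coordinates \cite{fan,ma}. These results are more precise than ours where they apply. They rely on concentration of the features.

\paragraph{Benign Overfitting.}
The split into a low-dimensional head and a nearly orthogonal tail is due to \cite{bllt}; see also \cite{lr}. Upper bounds without independent coordinates appear in \cite{tb,mmm,bs}. They require control of the extreme eigenvalues of the tail kernel matrix, and assumptions on the head. Shamir \cite{shamir} observed that interpolation weights samples by the inverse squared norm of their tails.

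\paragraph{Lower Bounds.}
The closest distribution-free result is due to Holzm\"uller \cite{holz}. For non-degenerate covariates in dimension $d\ge n$, he proved that the expected variance is at least $\sigma^2n/(d+1-n)$; see \cite{mourtada} for $d<n$. This bound captures the interpolation peak, but is void in infinite dimension. Inconsistency in fixed dimension is known for Laplace and Sobolev kernels \cite{rz,buchholz,haas}, and for periodic kernels on a grid \cite{bbp}. For a broader class of kernels, \cite{lzl} gives lower bounds of order $n^{-\epsilon}$. We know of no earlier lower bound of the correct order that holds for all distributions.

\paragraph{Techniques.}
We use the classical leave-one-out identities for kriging \cite{dubrule}, together with exchangeability, as in \cite{holz,mourtada,mr}. The reweighting in Section~\ref{sec:spectral} is a regularised form of Lewis weights \cite{lewis} and of Tyler's fixed point \cite{tyler}. Input-dependent equations of this type were proposed for learning curves in \cite{mo}. That the spectrum alone cannot determine a learning curve was pointed out in \cite{sh}.

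\section{Ridge(less) Regression with General Covariates}\label{sec:setup}

Section~\ref{sec:problem} describes the problem and Section~\ref{sec:coherence} defines the geometric quantity. Section~\ref{sec:theorems} states the main theorems. Section~\ref{sec:spectral} connects them to the Gaussian formula.

\subsection{Problem Setting}\label{sec:problem}

\paragraph{Regression.}
Let $x$ have an arbitrary distribution on a separable Hilbert space $\Hs$. This covers kernel regression, with $x$ the feature vector. We observe $n\ge2$ independent copies of $(x,y)$, where
\[
y=f(x)+\sigma\epsilon,\qquad \E[\epsilon\mid x]=0,\qquad \E[\epsilon^2\mid x]=1,
\]
and $f$ need not be linear. Let $K=(\ip{x_i}{x_j})_{i,j\le n}$ and $k_x=(\ip{x_i}{x})_{i\le n}$. Ridge regression predicts
\[
\widehat f_\lambda(x)=k_x^\top(K+\lambda I)^{-1}Y .
\]
For $\lambda=0$ we use the pseudo-inverse. The penalty of \cite{rmr} is our $\lambda/n$.

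\paragraph{Bias, Variance and Training Error.}
Averaging over the noise gives
\[
\E_\epsilon(\widehat f_\lambda(x)-f(x))^2=b_\lambda(x)^2+\sigma^2v_\lambda(x),\qquad v_\lambda(x)=\|(K+\lambda I)^{-1}k_x\|^2,
\]
where $b_\lambda$ is the error with noiseless labels. Taking expectations over the sample and a fresh point $x$, define
\[
B_n(\lambda)=\E\min\{b_\lambda(x)^2,1\},\qquad
V_n(\lambda)=\E\min\{v_\lambda(x),1\},\qquad
T_n(\lambda)=\frac{\lambda^2}{n}\E\tr(K+\lambda I)^{-2}.
\]
The expected excess risk is at least $\sigma^2V_n(\lambda)$, so clipping only strengthens a lower bound. The function $V_n$ is non-increasing on $[0,\infty)$. For $\lambda>0$, $T_n(\lambda)$ is the training error on pure noise of unit variance.

\subsection{Residual Coherence}\label{sec:coherence}

Given a finite-dimensional subspace $W\subset\Hs$, let $x^\perp$ be the projection of $x$ on $W^\perp$ and put
\[
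s(x)=\lambda+\|x^\perp\|^2,\qquad u=x^\perp/\sqrt{s(x)},
\]
with $u=0$ if $s(x)=0$. Primes denote independent copies. For a measurable set $G\subset\Hs$, define
\begin{equation}\label{eq:Delta}
\Delta_n(\lambda;W,G)=\frac{\dim W}{n}+\P(x\notin G)+n\,\E\big[\ip{u}{u'}^2\,;\,x,x'\in G\big].
\end{equation}
The \emph{residual coherence} is $\Delta_n(\lambda)=\inf_{W,G}\Delta_n(\lambda;W,G)$. It lies in $[0,1]$, and \eqref{eq:Delta} is non-increasing in $\lambda$.

When it exists, $\Sigma=\E[xx^\top]$ has eigenvalues $\tau_1\ge\tau_2\ge\dots$. Suppose that $W$ is spanned by the top $k$ eigenvectors and that $\|x^\perp\|$ is constant. Then $\Delta_n(0;W,\Hs)=k/n+n/R_k$, where $R_k=(\sum_{j>k}\tau_j)^2/\sum_{j>k}\tau_j^2$ is the effective rank of \cite{bllt}. In general each residual is normalised by its own length, and $W$ need not be an eigenspace.

\subsection{Main Theorems: Variance Bounds and Benign Overfitting}\label{sec:theorems}

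\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every distribution of $x$ and every $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For every $\lambda>0$,
\[
V_n(\lambda)\ge c\,\Delta_n(\lambda).
\]
This also holds for $\lambda=0$ if $n+1$ independent copies of $x$ are almost surely linearly independent.
\item Let $t\ge\lambda>0$, and let $W,G$ be such that $s(x)\le t$ on $G$. Then
\begin{align*}
V_n(\lambda)&\le 33\,(t/\lambda)^2\,\Delta_n(\lambda;W,G),\\
B_n(\lambda)&\le 33\,(t/\lambda)^2\Big[\Delta_n(\lambda;W,G)+\inf_{\beta\in\Hs}\Big\{\E(f(x)-\ip{\beta}{x})^2+\frac\lambda n\|\beta\|^2\Big\}\Big].
\end{align*}
\end{enumerate}
\end{theorem}

Part (a) is the main result. Its proof starts from the sole fact that the variance is small, and constructs $W$ and $G$. Part (b) involves only a second moment of inner products, and assumes nothing about the component of $x$ in $W$. The source condition enters through the last term. Under the prior $\E[\beta^\star\beta^{\star\top}]=r^2\Phi(\Sigma)/d$ of \cite{rmr}, the infimum has mean $(r^2/d)\tr[\lambda\Phi(\Sigma)\Sigma(\lambda I+n\Sigma)^{-1}]$.

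\begin{remark}[Other spectral methods]\label{rem:filters}
The estimator $k_x^\top\varphi(K)Y$ has variance $\sigma^2\|\varphi(K)k_x\|^2$, which is monotone in $|\varphi|$. For gradient flow run until time $1/\lambda$, this lies between $\sigma^2v_\lambda$ and $4\sigma^2v_\lambda$, so both variance bounds apply. For the pseudo-inverse that discards the eigenvalues below $\lambda$, it is at most $4\sigma^2v_\lambda$. In particular, exact interpolation satisfies $V_n(0)\le4V_n(\lambda)+\P(\lambda_{\min}(K)<\lambda)$.
\end{remark}

Now let the distribution depend on $n$. Call the sequence of distributions \emph{benign} if there are $\lambda_n>0$ with $T_n(\lambda_n)\to0$ and $V_n(\lambda_n)\to0$. This is the case if $K$ is almost surely invertible and exact interpolation has $V_n(0)\to0$. Call it \emph{single-scale} if there are $s_n>0$ such that the expected eigenvalue distribution of $K/s_n$ is tight in $(0,\infty)$. This places no restriction on $o(n)$ eigenvalues at either end of the spectrum. Penalties $\lambda_n>0$ are \emph{consistent} for targets $f_n$ if $B_n(\lambda_n)+V_n(\lambda_n)\to0$.

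\begin{theorem}\label{thm:iff}
Consider the following statements about a sequence of distributions.
\begin{enumerate}[label=(\roman*)]
\item For all targets with $|f_n|\le1$, if some penalties are consistent, then some penalties with $T_n(\lambda_n)\to0$ are consistent.
\item The sequence is benign.
\item There are subspaces $W_n$ and sets $G_n$, with $x^\perp\ne0$ on $G_n$, such that
\[
\dim W_n=o(n),\qquad \P(x\in G_n)\to1,\qquad \E\big[\cos^2(x^\perp,x'^\perp)\,;\,x,x'\in G_n\big]=o(1/n).
\]
\end{enumerate}
For every sequence, (i) implies (ii) and (ii) implies (iii). For single-scale sequences, the three statements are equivalent.
\end{theorem}

Statement (i) says that fitting the noise never costs consistency, whatever the target. For single-scale sequences, whether this holds is thus decided by the geometry of the covariates.

\subsection{Reduction to a Spectral Quantity}\label{sec:spectral}

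A function $\kappa:\Hs\to(0,\infty)$ with $\E[\|x\|^2/\kappa(x)]<\infty$ is a \emph{balancing weight} at penalty $\lambda\geq 0$ if, almost surely,
\begin{equation}\label{eq:lewis}
\kappa(x)=\lambda+\ip{x}{(I+S)^{-1}x},\qquad\text{where }S=n\,\E\Big[\frac{xx^\top}{\kappa(x)}\Big].
\end{equation}
One exists whenever $\lambda>0$ and $\E\|x\|^2<\infty$. Indeed, the right-hand side is increasing in $\kappa$ and lies between $\lambda$ and $\lambda+\|x\|^2$, so iteration from $\kappa\equiv\lambda$ converges to a solution. Define
\[
\theta_n(\lambda)=\frac1n\tr\big[S^2(I+S)^{-2}\big].
\]
If $\kappa$ is constant, averaging \eqref{eq:lewis} gives
\begin{equation}\label{eq:flat}
\frac\lambda\kappa+\tr\big[\Sigma(\kappa I+n\Sigma)^{-1}\big]=1,\qquad
\theta_n(\lambda)=\frac1n\sum_j\Big(\frac{n\tau_j}{\kappa+n\tau_j}\Big)^2 .
\end{equation}
The first equation is the Silverstein equation. In this notation, the Gaussian variance in \cite[Theorem~1]{rmr} is $\sigma^2\theta_n/(1-\theta_n)$.

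\begin{theorem}\label{thm:spectral}
For every $\lambda\ge0$ and every balancing weight,
\[
\theta_n(\lambda)/36\le\Delta_n(\lambda)\le28\,\theta_n(\lambda).
\]
The upper bound is achieved by a pair $W,G$ with $\kappa(x)/2\le s(x)\le2\kappa(x)$ on $G$.
\end{theorem}

Combining this with Theorem~\ref{thm:main}, for $\lambda>0$ and with absolute constants $c,C$,
\[
c\,\theta_n(\lambda)\le V_n(\lambda)\le C\,\big(\sup\kappa/\lambda\big)^2\,\theta_n(\lambda).
\]
For instance, if $\|x\|^2\le\lambda$ almost surely, then $\lambda\le\kappa\le2\lambda$. In that case $V_n(\lambda)$ is within absolute constants of $n\tr[\Sigma^2(\lambda I+n\Sigma)^{-2}]$, for every distribution.

\section{Kernel Regression}\label{sec:kernels}

In this section $\E\|x\|^2<\infty$, and $c,C$ are absolute constants.

\subsection{Regular Eigenvalue Decay Is Not Benign}

Let $x_{>k}$ be the component of $x$ orthogonal to the top $k$ eigenvectors of $\Sigma$, and let $\Lambda(k)=\sum_{j>k}\tau_j$.

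\begin{corollary}\label{cor:decay}
Suppose that $\Lambda(n)>0$ and that, for an integer $m$ and a number $b$,
\[
\Lambda(mn)\le\Lambda(n)/2,\qquad \E\|x_{>\lfloor n/2\rfloor}\|^4\le b\,\Lambda(n)^2 .
\]
Then $V_n(\lambda)\ge c/(mb^2)$ for all $0\le\lambda\le\Lambda(n)/4$.
\end{corollary}

Suppose that $\tau_j\asymp j^{-\alpha}$ with $\alpha>1$, and that the normalised eigenfunctions have uniformly bounded fourth moments. By Minkowski's inequality, the hypotheses then hold with $m$ and $b$ independent of $n$. Interpolation with any such kernel is inconsistent, on any input space.

\subsection{Homogeneous Kernels}

Say that $x$ has \emph{flat leverage} if $\ip{x}{(\kappa I+n\Sigma)^{-1}x}$ is almost surely constant for each $\kappa>0$. This holds if a group acts transitively on the inputs and preserves both the kernel and the input distribution. Examples are dot-product kernels on the sphere and on the hypercube, and translation-invariant kernels on the torus, with uniform inputs. The constant $\kappa(\lambda)$ solving \eqref{eq:flat} is then a balancing weight.

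\begin{corollary}\label{cor:flat}
Suppose that $x$ has flat leverage and $\rank\Sigma>n$. Let $\theta_n$ be given by \eqref{eq:flat}.
\begin{enumerate}[label=(\alph*)]
\item $V_n(\lambda)\ge c\,\theta_n(\lambda)$ for every $\lambda\ge0$.
\item The pseudo-inverse that discards the eigenvalues of $K$ below $\kappa(0)/4$ has clipped variance at most $C\theta_n(0)$. On average it discards at most $Cn\theta_n(0)$ eigenvalues.
\item A sequence of such distributions is benign if and only if $\theta_n(0)\to0$.
\end{enumerate}
\end{corollary}

There is no assumption on the kernel's smoothness, on the tails of its eigenfunctions, or on the relation between dimension and sample size. As an application, we allow the bandwidth to vary with $n$, a question studied for the Gaussian kernel under the Gaussian ansatz in \cite{medvedev}.

\begin{corollary}\label{cor:torus}
Take uniform inputs on the $d$-dimensional torus, and the translation-invariant kernel with Fourier coefficients $g(h|\omega|)$, $\omega\in\mathbb Z^d$. Suppose that $g$ is positive and non-increasing, and that $g(2r)\le q\,g(r)$ for all $r\ge r_0>0$, where $q<2^{-d}$. For each $a>0$, $V_n(0)$ is bounded away from zero, uniformly over $n\geq2$ and bandwidths $h$ with $nh^d\ge a$.
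\end{corollary}

This includes the periodised Gaussian, Laplace and Mat\'ern kernels. Their variance can vanish only if the bandwidth is much smaller than the spacing of the sample.

\subsection{The Role of the Hypotheses}\label{sec:examples}

\paragraph{The Covariance Does Not Decide.}
With probability $1/2$ draw $x\sim\mathcal N(0,n^{-3}I_n)$. Otherwise draw $x\sim\mathcal N(0,n^{-2}I_{n^2})$ in an orthogonal subspace. The residuals of the first component lie in a space of dimension at most $n$, so their mean squared cosine is at least $1/n$. Hence (iii) fails, and the sequence is not benign. The Gaussian distribution with the same covariance is single-scale and satisfies (iii) with $W=\{0\}$, so it is benign.

\paragraph{Exact Interpolation and Multiple Scales.}
Let $x=rg$ with $g\sim\mathcal N(0,n^{-2}I_{n^2})$. Independently of $g$, let $r=n^{-2}$ with probability $p$ and $r=1$ otherwise. Then (iii) holds with $W=\{0\}$. Let $\Gamma$ be the Gram matrix of the $g_i$, so that $\|\Gamma-I\|\to0$ in probability, and let $R=\diag(r_i)$. At a test point with $r=1$,
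\[
(K+\lambda I)^{-1}k_x=R^{-1}(\Gamma+\lambda R^{-2})^{-1}\zeta,\qquad \zeta\sim\mathcal N(0,\Gamma/n^2).
\]
Hence $v_\lambda(x)\ge(1-o_{\P}(1))pn^3$ if $\lambda=o(n^{-4})$ and $pn\to\infty$.

For $p=n^{-1/2}$ the sequence is single-scale, hence benign, but $V_n(0)\to1$. A vanishing fraction of the inputs can thus ruin the exact interpolator. This is why Theorem~\ref{thm:iff} is stated in terms of vanishing training error. For $p=1/2$, vanishing training error forces $\lambda=o(n^{-4})$, and the sequence is not benign. So (iii) is not sufficient without an assumption on scales.

\section{Conclusion}\label{sec:conclusion}

We have shown that ridge regression can absorb label noise in only one way. Apart from $o(n)$ directions and a set of small probability, independent inputs must be nearly orthogonal. This holds for every distribution, with a non-asymptotic bound, and the condition is sufficient for single-scale data. The Gaussian variance formula remains a lower bound up to a constant once the covariates are reweighted.

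Two questions remain. The first is to find a sufficient condition that is also necessary when the residual norms spread over unboundedly many scales. The second concerns the bias. Our bound does not improve for targets smoother than the penalty posits, which is where \cite{rmr} find interpolation to be strictly better than any positive penalty. It would be interesting to know for which distributions that gain persists.

\appendix

\section{Proofs for Ridge Regression}

Section~\ref{app:prelim} collects the tools. Sections~\ref{app:lower} and~\ref{app:upper} prove Theorem~\ref{thm:main}, Section~\ref{app:iff} proves Theorem~\ref{thm:iff}, and Section~\ref{app:spectral} proves Theorem~\ref{thm:spectral}. We write $\Pi_W$ for the orthogonal projection on $W$, and $C$ for absolute constants.

\subsection{Preliminaries}\label{app:prelim}

For a compact operator $A$ with singular values $\sigma_i$, let
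\[
\Psi(A)=\sum_i\min\{\sigma_i^2,1\}=\min_L\big\{\rank L+\|A-L\|_\HS^2\big\}.
\]
The two expressions agree by the Eckart--Young theorem. The second shows that
\[
\Psi(A+A')\le2\Psi(A)+2\Psi(A'),\qquad \Psi(A+L)\le\Psi(A)+\rank L.
\]
It also shows that $\Psi$ does not increase under multiplication by a contraction on either side, and in particular on passing to a submatrix.

\begin{lemma}\label{lem:psi}
If $A$ is a positive definite matrix, then
\[
\Psi(A^{-1}-I)\le4\Psi(A-I),\qquad \sum_j\big(1-(A^{-1})_{jj}\big)_+^2\le\Psi(A-I).
\]
\end{lemma}
\begin{proof}
For an eigenvalue $a\ge1/2$ we have $|1/a-1|\le2|a-1|$, and for $a<1/2$ we have $(a-1)^2>1/4$. This gives the first bound. For the second, $I-A^{-1}\preceq F$, where $F$ is the positive part of $I-A^{-1}$. The sum is therefore at most $\|F\|_\HS^2$. The eigenvalues of $F$ satisfy $(1-1/a)_+\le\min\{|a-1|,1\}$.
\end{proof}

\paragraph{Leave-One-Out Identities.}
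Draw $N=n+1$ points with kernel matrix $K_N$, and let $M=(K_N+\lambda I)^{-1}$. By block inversion, ridge regression trained without point $j$ predicts at $x_j$ with weights $-M_{ij}/M_{jj}$, $i\ne j$. Put $\mathbf f=(f(x_j))_{j\le N}$ and
\[
v_j=\sum_{i\ne j}\frac{M_{ij}^2}{M_{jj}^2},\qquad b_j=\frac{(M\mathbf f)_j}{M_{jj}}.
\]
By exchangeability,
\begin{equation}\label{eq:loo}
V_n(\lambda)=\frac1N\E\sum_j\min\{v_j,1\},\qquad B_n(\lambda)=\frac1N\E\sum_j\min\{b_j^2,1\}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\lambda\ge0$ and $\delta=\Delta_n(\lambda;W,G)$. Suppose that $s>0$ on $G$, and let $F\subset G$. If $s\le t$ on $F$, the expected number of eigenvalues of $K+\lambda I$ in $[0,2t]$ is at least $n(\P(x\in F)-4\delta)$. If $s\ge t$ on $F$, the same holds for the interval $[t/2,\infty)$.
\end{lemma}
\begin{proof}
On the indices with $x_i\in F$, let $A_{ij}=(K+\lambda I)_{ij}/\sqrt{s(x_i)s(x_j)}$. Up to a matrix of rank at most $\dim W$, the matrix $A-I$ has zero diagonal and off-diagonal entries $\ip{u_i}{u_j}$. Hence $\E\Psi(A-I)\le n\delta$. At most $4\Psi(A-I)$ eigenvalues of $A$ lie outside $[1/2,2]$.

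Multiply the span of the remaining eigenvectors by $\diag(s(x_i)^{-1/2})$ and extend by zeros. On the resulting subspace, $w^\top(K+\lambda I)w$ lies between $\frac12\sum_is(x_i)w_i^2$ and $2\sum_is(x_i)w_i^2$. The Courant--Fischer theorem concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{app:lower}

Write $V=V_n(\lambda)$. Under the hypotheses, $M$ exists almost surely. We first show that the kernel matrix is close to a diagonal matrix in the sense of $\Psi$. We then make the diagonal deterministic, and finally pass from the sample to the population.

\paragraph{Step 1: The kernel matrix is nearly diagonal.}
Let $d_j=1/M_{jj}$, $D=\diag(d_j)$ and $R=D^{1/2}MD^{1/2}$. The diagonal of $R$ is one, and
\[
R_{ij}^2=\frac{M_{ij}^2}{M_{ii}M_{jj}}\le\frac12\Big(\frac{M_{ij}^2}{M_{ii}^2}+\frac{M_{ij}^2}{M_{jj}^2}\Big).
\]
Let $J=\{j:v_j>1\}$. Setting the rows and columns of $R-I$ indexed by $J$ to zero is a change of rank at most $2|J|$. What remains has squared Hilbert--Schmidt norm at most $\sum_{j\notin J}v_j$. So $\Psi(R-I)\le2\sum_j\min\{v_j,1\}$. By Lemma~\ref{lem:psi} and \eqref{eq:loo}, the matrix $A=R^{-1}=D^{-1/2}(K_N+\lambda I)D^{-1/2}$ satisfies
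\begin{equation}\label{eq:step1}
\E\Psi(A-I)\le8NV.
\end{equation}

\paragraph{Step 2: A deterministic weight.}
Let $m_0=\lfloor N/2\rfloor$ and $m=N-m_0$, so that $m\ge2$, $n/2\le m\le n$ and $m\le m_0+1$. Let $K_0$ and $k_{0,x}$ be formed from the first $m_0$ points, and put
\[
w(x)=\lambda+\|x\|^2-k_{0,x}^\top(K_0+\lambda I)^{-1}k_{0,x}.
\]
Then $w\ge\lambda$, and $w>0$ almost surely. For $j>m_0$ and $T=\{1,\dots,m_0\}\cup\{j\}$, the Schur complement formula gives $(A_T^{-1})_{jj}=d_j/w(x_j)$, where $A_T$ is the principal submatrix. This ratio is at most $(A^{-1})_{jj}=1$.

The diagonal entries of $A_T^{-1}$ are exchangeable, because $D$ is built symmetrically from all $N$ points. Lemma~\ref{lem:psi} and \eqref{eq:step1} therefore give
\[
\E\big(1-d_j/w(x_j)\big)^2\le\frac{8NV}{m_0+1}\qquad(j>m_0).
\]
On the last $m$ indices, let $H=\diag(\sqrt{d_j/w(x_j)})$, a contraction, and let $\widetilde A=HAH$, with $A$ restricted to these indices. Since $\widetilde A-I=H(A-I)H-(I-H^2)$, we obtain
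\[
\E\Psi(\widetilde A-I)\le16NV+16NV\le64mV.
\]
Fix values of the first $m_0$ points for which the conditional expectation obeys this bound and $w>0$ almost surely. The function $w$ is now deterministic. Set
\[
z=x/\sqrt{w(x)},\qquad \ell=\lambda/w(x)\le1,\qquad \delta=64V.
\]
For $m$ independent copies of $x$, with $Z$ having rows $z_j$, we have shown that
\begin{equation}\label{eq:step2}
\widetilde A=\diag(\ell_j)+ZZ^\top\qquad\text{satisfies}\qquad\E\Psi(\widetilde A-I)\le\delta m.
\end{equation}

\paragraph{Step 3: Bounded residuals.}
Let $\widehat S=\sum_{j<m}z_jz_j^\top$, and let $W_1$ be spanned by its eigenvectors with eigenvalue above $2$. Then $\widetilde A$ has at least $\dim W_1$ eigenvalues above $2$, so $\E\dim W_1\le\delta m$.

Put $q=\ip{z_m}{(I+\widehat S)^{-1}z_m}$, so that $\|\Pi_{W_1^\perp}z_m\|^2\le3q$. We have
\[
\frac2{1+q}=2\big[(I+ZZ^\top)^{-1}\big]_{mm}\ge\Big[\Big(\frac{I+\widetilde A}2\Big)^{-1}\Big]_{mm}.
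\]
Lemma~\ref{lem:psi}, exchangeability and \eqref{eq:step2} give $\E(1-2/(1+q))_+^2\le\delta$. Hence $\P(q>3)\le4\delta$. We may therefore fix a deterministic $W_1$ such that, with $G_1=\{x:\|\Pi_{W_1^\perp}z\|\le3\}$,
\[
\frac{\dim W_1}m+\P(x\notin G_1)\le5\delta.
\]
Take a fresh sample of size $m$, for which \eqref{eq:step2} still holds. Let $a=\one_{G_1}(x)\,\Pi_{W_1^\perp}z$ and $A_1=\diag(\ell_j)+(\ip{a_i}{a_j})_{i,j}$. The rank of $A_1-\widetilde A$ is at most $\dim W_1+2\#\{j:x_j\notin G_1\}$. Hence
\begin{equation}\label{eq:step3}
\|a\|\le3,\qquad\E\Psi(A_1-I)\le11\delta m.
\end{equation}

\paragraph{Step 4: Few large population eigenvalues.}
Let $S_1=m\E[aa^\top]$. Let $W_2\subset W_1^\perp$ be spanned by its eigenvectors with eigenvalue above $72$, and put $r=\dim W_2$. The vector $\xi=S_1^{-1/2}\Pi_{W_2}a$ satisfies $m\E[\xi\xi^\top]=I_{W_2}$ and $\|\xi\|^2\le1/8$. So
\[
\E\Big\|\sum_j\xi_j\xi_j^\top-I_{W_2}\Big\|_\HS^2\le m\E\|\xi\|^4\le r/8.
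\]
On average, at least $r/2$ eigenvalues of $\sum_j\xi_j\xi_j^\top$ are therefore at least $1/2$. Since $A_1\succeq72(\ip{\xi_i}{\xi_j})_{i,j}$, each of them gives an eigenvalue of $A_1$ that is at least $36$. By \eqref{eq:step3}, $r\le22\delta m$.

Let $W=W_1\oplus W_2$ and $e=\one_{G_1}(x)\,\Pi_{W^\perp}z$. Put $S_2=m\E[ee^\top]$ and $A_2=\diag(\ell_j)+(\ip{e_i}{e_j})_{i,j}$. As $A_1-A_2$ has rank at most $r$,
\begin{equation}\label{eq:step4}
\dim W\le27\delta m,\qquad\|e\|\le3,\qquad\|S_2\|\le72,\qquad\E\Psi(A_2-I)\le33\delta m.
\end{equation}

\paragraph{Step 5: The remaining eigenvalues.}
Split the $m$ indices into groups of sizes $m_1=\lfloor m/2\rfloor$ and $m_2=m-m_1$. Let $O$ be the corresponding off-diagonal block of $A_2$, so that $\E\Psi(O)\le33\delta m$. Let $\widehat S_{(1)}$ and $\widehat S_{(2)}$ be the sums of $e_je_j^\top$ over the two groups. They are independent, and
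\[
\E\widehat S_{(i)}^2\preceq m\E[\|e\|^2ee^\top]+S_2^2\preceq81S_2.
\]
It follows that
\begin{align*}
\E\tr(OO^\top)&=\E\tr(\widehat S_{(1)}\widehat S_{(2)})=\frac{m_1m_2}{m^2}\tr S_2^2\ge\frac29\tr S_2^2,\\
\E\tr\big[(OO^\top)^2\big]&=\E\tr\big[(\widehat S_{(1)}\widehat S_{(2)})^2\big]\le\E\tr(\widehat S_{(1)}^2\widehat S_{(2)}^2)\le81^2\tr S_2^2.
\end{align*}
For $0<\eta\le1$ and $t\ge0$ we have $\min\{t,1\}\ge\eta t-\eta^2t^2/4$. Apply this to the eigenvalues of $OO^\top$ with $\eta=4/(9\cdot81^2)$. This gives $\E\Psi(O)\ge(\eta/9)\tr S_2^2$, and hence
\begin{equation}\label{eq:step5}
\tr S_2^2\le C\delta m.
\end{equation}

\paragraph{Step 6: Normalisation.}
Let $\nu=\ell+\|e\|^2$, so that $A_2$ has diagonal entries $\nu_j$. The off-diagonal part of $A_2$ has expected squared Hilbert--Schmidt norm at most $m^2\E\ip{e}{e'}^2=\tr S_2^2$. By \eqref{eq:step4} and \eqref{eq:step5},
\[
m\,\E\min\{(\nu-1)^2,1\}=\E\Psi(\diag(\nu_j)-I)\le C\delta m.
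\]
So $G=G_1\cap\{\nu\ge1/2\}$ satisfies $\P(x\notin G)\le C\delta$. On $G$ we have $u=e/\sqrt\nu$, and therefore
\[
n\,\E\big[\ip{u}{u'}^2;\,x,x'\in G\big]\le\frac{4n}{m^2}\tr S_2^2\le C\delta.
\]
Together with \eqref{eq:step4}, this shows that $\Delta_n(\lambda;W,G)\le C\delta=64CV$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:upper}

We prove a more flexible bound, which is also used in Section~\ref{app:iff}. Let $\mathcal A(\lambda)=N^{-1}\lambda\,\E[\mathbf f^\top M\mathbf f]$.

\begin{lemma}\label{lem:upper}
For any $W,G$ and $t\ge\lambda>0$, we have $V_n(\lambda)\le\mathcal U$ and $B_n(\lambda)\le\mathcal U+4(t/\lambda)^2\mathcal A(\lambda)$, where
\[
\mathcal U=\P(s(x)>t)+32\frac{t^2}{\lambda^2}\Big(\frac{\dim W}n+\P(x\notin G)\Big)+\frac{4n}{\lambda^2}\E\big[\ip{x^\perp}{x'^\perp}^2;\,x,x'\in G\big].
\]
Moreover, $\mathcal A$ is non-decreasing, it is at most the infimum in Theorem~\ref{thm:main}(b), and $\mathcal A(\lambda)\le2\sqrt{B_n(\lambda)}$ if $|f|\le1$.
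\end{lemma}
\begin{proof}
Let $D=\diag(s(x_j))$. Write $K_N+\lambda I-D=L+O$, where $O_{ij}=\ip{x_i^\perp}{x_j^\perp}$ if $i\ne j$ and $x_i,x_j\in G$, and $O_{ij}=0$ otherwise. Then $\rank L\le\dim W+2\#\{j:x_j\notin G\}$.

Let $P$ project on the coordinates with $s(x_j)\le t$, and put
\[
F=(MD-I)P=-MLP-MOP.
\]
Since $\|M\|\le1/\lambda$, we have $\|F\|\le2t/\lambda$. Decomposing $F$ along the range of $MLP$ and its orthogonal complement gives
\[
\|F\|_\HS^2\le4(t/\lambda)^2\rank L+\|O\|_\HS^2/\lambda^2.
\]
Let $\phi_j$ be the squared norm of column $j$ of $F$. If $s(x_j)\le t$ and $\phi_j\le1/4$, then $s(x_j)M_{jj}\ge1/2$. In that case $v_j\le4\phi_j$ and $|b_j|\le2t|(M\mathbf f)_j|$. So in all cases
\[
\min\{v_j,1\}\le\one_{s(x_j)>t}+4\phi_j,\qquad
\min\{b_j^2,1\}\le\one_{s(x_j)>t}+4\phi_j+4t^2(M\mathbf f)_j^2.
\]
The two bounds follow from \eqref{eq:loo} and $M^2\preceq M/\lambda$.

Next, $\lambda\mathbf f^\top M\mathbf f=\min_\beta\{\sum_j(f(x_j)-\ip{\beta}{x_j})^2+\lambda\|\beta\|^2\}$. This gives the first two claims about $\mathcal A$. For the last, note that $|(\lambda M\mathbf f)_j|\le|b_j|$ and $\|\lambda M\mathbf f\|^2\le N$. Apply the Cauchy--Schwarz inequality separately to the indices with $|b_j|\le1$ and with $|b_j|>1$ to get
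\[
\lambda\mathbf f^\top M\mathbf f\le\sum_j|(\lambda M\mathbf f)_j|\le2\Big(N\sum_j\min\{b_j^2,1\}\Big)^{1/2}.
\]
Jensen's inequality concludes the proof.
\end{proof}

If $s\le t$ on $G$, then $\P(s(x)>t)\le\P(x\notin G)$, and $\ip{x^\perp}{x'^\perp}^2\le t^2\ip{u}{u'}^2$ for $x,x'\in G$. Hence $\mathcal U\le33(t/\lambda)^2\Delta_n(\lambda;W,G)$, which proves part (b). \qed

\subsection{Proof of Theorem~\ref{thm:iff}}\label{app:iff}

\paragraph{(i) implies (ii).}
Take $f_n=0$. Sufficiently large penalties are consistent, so (i) provides penalties with $T_n\to0$ and $V_n\to0$.

\paragraph{(ii) implies (iii).}
By Theorem~\ref{thm:main}(a), there are $W_n,G_n$ with $\Delta_n(\lambda_n;W_n,G_n)\to0$. Let $F_n=G_n\cap\{\|x^\perp\|^2<\lambda_n\}$. On $F_n$ we have $s\le2\lambda_n$, so Lemma~\ref{lem:count} gives
\[
T_n(\lambda_n)\ge\big(\P(x\in F_n)-o(1)\big)/16.
\]
Hence $\P(x\in F_n)\to0$. For $x,x'\in G_n\setminus F_n$, the residuals are non-zero and $\cos^2(x^\perp,x'^\perp)\le4\ip{u}{u'}^2$. So (iii) holds with the sets $G_n\setminus F_n$.

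\paragraph{(iii) implies (i) for single-scale sequences.}
Rescale the covariates so that $s_n=1$, and let $\varepsilon(t)=\limsup_n\P(\|x^\perp\|^2>t)$. Apply Lemma~\ref{lem:count} with $\lambda=0$ and $F=G_n\cap\{\|x^\perp\|^2>t\}$. By tightness, it shows that $\varepsilon(t)\to0$ as $t\to\infty$.

Let $\lambda_n'$ be consistent for $f_n$, and fix $\eta\in(0,1)$. Given $t_1,t_2>0$, apply Lemma~\ref{lem:upper} with $\lambda=\eta$, $t=t_1+1$ and $G=G_n\cap\{\|x^\perp\|^2\le t_2\}$. The last term of $\mathcal U$ tends to zero by (iii), so
\[
\limsup_n\,\mathcal U\le\varepsilon(t_1)+32\,\frac{(t_1+1)^2}{\eta^2}\,\varepsilon(t_2).
\]
Along the indices with $\lambda_n'>\eta$, we also have $\mathcal A(\eta)\le\mathcal A(\lambda_n')\le2\sqrt{B_n(\lambda_n')}\to0$. Letting $t_2\to\infty$ and then $t_1\to\infty$ shows that $B_n(\eta)+V_n(\eta)\to0$ along these indices. Therefore the penalties $\min\{\lambda_n',\eta\}$ are consistent, for each fixed $\eta$.

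By a diagonal argument, $\lambda_n=\min\{\lambda_n',\eta_n\}$ is consistent for some $\eta_n\to0$. Finally, $T_n(\lambda_n)\le T_n(\eta_n)\to0$ by tightness at zero. \qed

\subsection{Proof of Theorem~\ref{thm:spectral}}\label{app:spectral}

Write $\theta=\theta_n(\lambda)$ and $Q=(I+S)^{-1}$, so that $n\theta=\|I-Q\|_\HS^2<\infty$.

\paragraph{Upper Bound.}
Let $W$ be spanned by the eigenvectors of $S$ with eigenvalue above $1$, and let $S^\perp=\Pi_{W^\perp}S\Pi_{W^\perp}$. Then $\dim W\le4n\theta$ and $\tr(S^\perp)^2\le4n\theta$. Since $\Pi_{W^\perp}\preceq2Q$, we have $s\le2\kappa$. Also,
\[
\kappa(x)\le s(x)+\ip{x}{Q\Pi_Wx},\qquad
\E\frac{\ip{x}{Q\Pi_Wx}}{\kappa(x)}=\frac1n\tr(SQ\Pi_W)\le\frac{\dim W}n\le4\theta.
\]
So $G=\{\kappa/2\le s\le2\kappa\}$ satisfies $\P(x\notin G)\le8\theta$. The last term of \eqref{eq:Delta} is at most $4\tr(S^\perp)^2/n\le16\theta$. The total is at most $28\theta$.

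\paragraph{Lower Bound.}
Take any $W,G$, and put $\delta=\Delta_n(\lambda;W,G)$ and $U=n\E[uu^\top;\,x\in G]$. Then $\dim W+\tr U^2\le n\delta$. Let $F=G^c\cup\{\kappa<s/2\}$ and $p=\P(x\in F)$.

Write $S=S_0+S_1$, where $S_1=n\E[xx^\top/\kappa(x);\,x\in F]$, and let $Q_0=(I+S_0)^{-1}$. Since $\Pi_{W^\perp}S_0\Pi_{W^\perp}\preceq2U$,
\[
\|I-Q_0\|_\HS^2\le\Psi(S_0)\le2\dim W+4\tr U^2\le4n\delta.
\]
Next, $Q_0-Q=Q_0^{1/2}JQ_0^{1/2}$ with $J=I-(I+Q_0^{1/2}S_1Q_0^{1/2})^{-1}$. We have $0\preceq J\preceq I$, and by \eqref{eq:lewis},
\[
\tr J=\tr(QS_1)=n\,\E\Big[\frac{\ip{x}{Qx}}{\kappa(x)};\,x\in F\Big]\le np.
\]
Hence $\|Q_0-Q\|_\HS^2\le np$, and so
\begin{equation}\label{eq:theta}
\theta\le8\delta+2p.
\end{equation}

It remains to bound $p$. Let $Q^\perp=(I+\Pi_{W^\perp}S\Pi_{W^\perp})^{-1}$. The eigenvalues of a compression of $S$ are at most those of $S$, so $\|I-Q^\perp\|_\HS^2\le n\theta$. In the formula $\ip{x}{Qx}=\max_v\{2\ip{x}{v}-\ip{v}{(I+S)v}\}$, restrict $v$ to $W^\perp$. This gives $\ip{x}{Qx}\ge\ip{x^\perp}{Q^\perp x^\perp}$, that is,
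\[
\kappa(x)\ge s(x)\big(1-\ip{u}{(I-Q^\perp)u}\big).
\]
By the Markov and Cauchy--Schwarz inequalities,
\[
p\le\delta+\frac2n\tr\big[(I-Q^\perp)U\big]\le\delta+2\sqrt{\theta\delta}.
\]
With \eqref{eq:theta}, we obtain $\theta\le10\delta+4\sqrt{\theta\delta}\le18\delta+\theta/2$. Hence $\theta\le36\delta$. \qed

\section{Proofs for Kernel Regression}

\subsection{Proof of Corollary~\ref{cor:decay}}

By monotonicity of $V_n$ we may assume $\lambda>0$. By Theorem~\ref{thm:main}(a), it suffices to bound $\delta=\Delta_n(\lambda;W,G)$ from below for every $W,G$. Since $b\ge1$, we may assume $\delta\le1/2$, so that $\dim W\le\lfloor n/2\rfloor$.

Let $E_k$ be the span of the top $k$ eigenvectors of $\Sigma$, and let $\Pi$ project on $\Pi_{W^\perp}E_{mn}$. With $U=n\E[uu^\top;\,x\in G]$,
\[
\E\big[\|\Pi u\|^2;\,x\in G\big]=\frac1n\tr(\Pi U)\le\sqrt{m\delta}.
\]
So $\|\Pi x^\perp\|^2\le s(x)/3$ outside an event of probability at most $4\sqrt{m\delta}$. The difference $\|x^\perp\|^2-\|\Pi x^\perp\|^2$ is the squared distance from $x$ to $W+E_{mn}$, and is at most $\|x_{>mn}\|^2$. Outside the event, therefore,
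\[
\|x^\perp\|^2\le\tfrac32\|x_{>mn}\|^2+\tfrac12\lambda.
\]
Let $X$ be the squared distance from $x$ to $W+E_{\lfloor n/2\rfloor}$. This subspace has dimension at most $n$, so $\E X\ge\Lambda(n)$. Also $X\le\min\{\|x^\perp\|^2,\|x_{>\lfloor n/2\rfloor}\|^2\}$. Applying the Cauchy--Schwarz inequality on the exceptional event gives
\[
\Lambda(n)\le\tfrac34\Lambda(n)+\tfrac18\Lambda(n)+2\sqrt b\,\Lambda(n)\,(m\delta)^{1/4}.
\]
Hence $\delta\ge16^{-4}/(mb^2)$. \qed

\subsection{Proof of Corollary~\ref{cor:flat}}

For $\lambda>0$, part (a) follows from Theorems~\ref{thm:main} and~\ref{thm:spectral}. For $\lambda=0$, use $V_n(0)\ge V_n(\lambda)$ and the continuity of the solution of \eqref{eq:flat}. That solution is positive at $\lambda=0$ because $\rank\Sigma>n$.

Now write $\kappa=\kappa(0)$ and $\theta=\theta_n(0)$. Theorem~\ref{thm:spectral} gives $W,G$ with $\Delta_n(0;W,G)\le28\theta$ and $\kappa/2\le\|x^\perp\|^2\le2\kappa$ on $G$. By Lemma~\ref{lem:count}, on average at most $140n\theta$ eigenvalues of $K$ lie below $\kappa/4$. For $0<\eta\le1$, this count and Theorem~\ref{thm:main}(b) with $t=3\kappa$ give
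\[
T_n(\eta\kappa)\le140\theta+16\eta^2,\qquad V_n(\eta\kappa)\le C\theta/\eta^2.
\]
Taking $\eta=1/4$ and using Remark~\ref{rem:filters} proves (b). Taking $\eta=\theta^{1/4}$ shows that the sequence is benign if $\theta\to0$. Conversely, a benign sequence has $\Delta_n(0)\to0$ by Theorem~\ref{thm:iff}, and then $\theta\to0$ by Theorem~\ref{thm:spectral}. \qed

\subsection{Proof of Corollary~\ref{cor:torus}}

Implicit constants here depend on $g$, $d$ and $a$. The eigenvalues of $\Sigma$ are $\tau_\omega=g(h|\omega|)$. With $\mu=\kappa(0)/n$, equation \eqref{eq:flat} reads
\[
n=\sum_\omega\frac{\tau_\omega}{\tau_\omega+\mu},\qquad n\theta_n(0)=\sum_\omega\Big(\frac{\tau_\omega}{\tau_\omega+\mu}\Big)^2.
\]
Let $L(r)=\#\{\omega:h|\omega|\le r\}\asymp\max\{1,(r/h)^d\}$. Let $r=2^jr_0$, where $j\ge0$ is the least integer with $g(2^jr_0)\le\mu$. Since $2^dq<1$, summing over dyadic shells gives
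\[
n\le L(r)+\sum_{i\ge0}q^iL(2^{i+1}r)\lesssim L(r).
\]
If $j\ge1$, then $g(r/2)>\mu$, so $n\theta_n(0)\ge L(r/2)/4\gtrsim n$.

If $j=0$, then $\mu\le n^{-1}\sum_\omega\tau_\omega\lesssim\max\{1,h^{-d}\}/n\lesssim1$. Each of the $L(r_0)\gtrsim n$ frequencies with $h|\omega|\le r_0$ then contributes at least $(g(r_0)/(g(r_0)+\mu))^2\gtrsim1$.

In both cases $\theta_n(0)\gtrsim1$, and Corollary~\ref{cor:flat}(a) applies. \qed

\end{document}
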